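\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Rep}{\underline{\smash{\mathrm{Rep}}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Euler integrals for KZ equations in Deligne categories]{Euler integrals for Knizhnik--Zamolodchikov equations in general linear and orthogonal Deligne categories}
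\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give integral formulas for all flat sections of the Knizhnik--Zamolodchikov connection in the Deligne categories of $GL_t$ and $O_t$, for arbitrary objects and all complex $t$ and $\hbar$. The integrals are of Euler type, with logarithms inserted when $t$ is an integer. The orthogonal case solves a problem of Etingof, Motorin, Varchenko and Zhu. We also solve their dual connection on every irreducible highest weight $\mathfrak{so}_{2n}$-module.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a reductive Lie algebra with Casimir tensor $\Omega$, and let $Y,X_1,\dots,X_n$ be $\g$-modules. The Knizhnik--Zamolodchikov (KZ) connection
\begin{equation}\label{KZ}
\nabla_{KZ}=d-\hbar\sum_{1\le i<j\le n}\frac{d(z_i-z_j)}{z_i-z_j}\,\Omega_{ij},\qquad \hbar\in\CC,
\end{equation}
acts on functions on the space $\Conf_n$ of $n$ distinct points of $\CC$ with values in $\Hom(Y,X_1\otimes\dots\otimes X_n)$. Schechtman and Varchenko \cite{SV} expressed its flat sections as hypergeometric integrals.

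Formula \eqref{KZ} also makes sense in the Deligne categories $\Rep(GL_t)$ and $\Rep(O_t)$, $t\in\CC$. The integrals of \cite{SV} do not interpolate to this setting, since the number of integrations grows with the rank. Etingof, Motorin, Varchenko and Zhu \cite[Theorem 4.3]{EMVZ} found integral solutions for $GL_t$ by combining Howe duality with \cite{FMTV}. They assume that each $X_i$ is the generating object $V$ or its dual, and that $t$ is a noninteger or a large integer. Their proof of completeness is a degeneration to $\hbar=0$ and applies to generic $\hbar$; for $\Hom(\one,V^*\otimes V)$ their integral vanishes when $\hbar t$ is a positive integer. For $O_t$ they obtained a dual connection on $\mathfrak{so}_{2n}$-modules and left the construction of integral solutions open \cite[Problem 5.6]{EMVZ}. The related boundary Casimir connection was introduced in \cite{BK}, and its monodromy for $\mathfrak{so}_m\subset\mathfrak{sl}_m$ was computed in \cite{BM}.

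We solve the orthogonal problem and remove all of these restrictions. For $t\notin\ZZ$, arbitrary simple objects of $\Rep(GL_t)$ or $\Rep(O_t)$, and \emph{every} $\hbar$, each flat section is an absolutely convergent integral
\begin{equation}
\int_{\Gamma}(\Phi_0\Phi_1^{\,t})^{\hbar}\,\omega
\end{equation}
(Theorem \ref{main}). Here $\Phi_0,\Phi_1$ are explicit products of integer powers of differences of coordinates, and $\omega$ is an explicit logarithmic form; none of them depends on $t$ or $\hbar$. For $t\in\ZZ$ and arbitrary objects, all flat sections are obtained after inserting powers of $\log\Phi_1$, which cannot be avoided in general (Theorem \ref{integer}). In the cases covered by \cite{EMVZ} our integrals are no larger and usually smaller: for invariants in $V^{*\otimes k}\otimes V^{\otimes k}$ they have dimension $k(k-1)/2$ instead of $k^2$. We also solve the dual connection for all complex highest weights (Theorem \ref{dual}).

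Periodic pencils in the sense of \cite{EV} are expected to be of geometric origin at rational parameters, and \cite{EMVZ} verified this for their $GL_t$ connections. We prove it, up to semisimplification, for both categories, all objects and all rational $t,\hbar$ (Corollary \ref{geom}).

The proof has two parts. The first reduces the KZ equations to those of a Levi subalgebra. This is the strategy of the nested off-shell Bethe ansatz \cite{BF}; the passage from $O(N)$ to $O(N-2)$ was carried out for difference equations in \cite{BFK}, with a number of steps growing with $N$. The new point is that at each step we move a different point to infinity, which may be an integration variable. The process then stops after a number of steps independent of $N$. The second part is completeness. Following Looijenga \cite{L} and Belkale, Brosnan and Mukhopadhyay \cite{BBM}, we treat resonant exponents with relative cycles. We twist their logarithmic complex by a divisor along which our forms vanish, and the twisted complex turns out to have the same cohomology for all exponents.

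Section 2 fixes notation. The reduction is proved in Section 3 and completeness in Section 4. Section 5 applies them to Deligne categories, and Section 6 to the dual connection. The appendix gives the smallest nontrivial examples.

\section{Preliminaries}

\subsection{Deligne categories.}
Let $G$ be $GL$ or $O$. We use the following standard facts (\cite[\S\S 9--10]{D2}, \cite{CW}). Every object of $\Rep(G_t)$ is a summand of a direct sum of tensor products $T$ of copies of $V$ and $V^*$, where $V^*=V$ for $G=O$. The space $\Hom(T,\one)$ has a basis of perfect matchings of the factors, each pair joining a $V$ to a $V^*$. A closed loop evaluates to $t$.

For $t\notin\ZZ$, and also over the field $\CC(t)$, the category is semisimple. Its simple objects $V_{[\nu]}$ are the traceless parts of $\mathbb S^\lambda V$ for $G=O$ and of $\mathbb S^\lambda V\otimes\mathbb S^\mu V^*$ for $G=GL$. We call $\nu=\lambda$, respectively $\nu=(\lambda,\mu)$, the \emph{label}. If the number of tensor factors is bounded and $N\gg0$, the same descriptions hold for modules over $\mathfrak{so}_N$ and $\mathfrak{gl}_N$, with $t=N$.

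We normalize $\Omega$ by the trace form for $\mathfrak{gl}_N$, and by half the trace form for $\mathfrak{so}_N$ and $\mathfrak{sp}_N$. Thus for $G=GL$ it acts as the flip $P$ on $V\otimes V$ and as $-\mathrm{coev}\circ\mathrm{ev}$ on $V\otimes V^*$. For $G=O$ it acts on $V\otimes V$ as $P-\mathrm{coev}\circ\mathrm{ev}$.

\subsection{Knizhnik--Zamolodchikov equations.}\label{secH}
Fix $n\ge2$ and labels $\vec\nu=(\nu^0,\dots,\nu^n)$. Let $T_p$ be the tensor product containing $V_{[\nu^p]}$. Take the span of the matchings of $T_0\otimes\dots\otimes T_n$, divide by those which pair two factors of the same $T_p$, and apply the Young idempotents of the labels. This gives a vector space $H(\vec\nu)$ that does not depend on $t$. The operators $\Omega_{pq}$ commute with contractions and permutations inside each $T_p$. Hence they act on $H(\vec\nu)$ by precomposition $\phi\mapsto\phi\Omega_{pq}$, with matrices of degree at most $1$ in $t$.

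For $t\notin\ZZ$, and for $t=N\gg0$, restriction identifies $H(\vec\nu)$ with $\Hom(\bigotimes_pV_{[\nu^p]},\one)$. Put $Y=V_{[\nu^0]}^*$ and $X_i=V_{[\nu^i]}$. For these $t$, composition of morphisms then gives
\begin{equation}\label{Hdual}
H(\vec\nu)^*=\Hom(Y,X_1\otimes\dots\otimes X_n).
\end{equation}
So the flat sections of \eqref{KZ} are the $H^*$-valued solutions, for $H=H(\vec\nu)$, of
\begin{equation}\label{KZH}
dF(\phi)=\hbar\sum_{i<j}d\log(z_i-z_j)\,F(\phi\Omega_{ij}),\qquad\phi\in H.
\end{equation}
This equation is defined for every $t$.

\subsection{Logarithmic forms.}
Put $x_0=\infty$ and $x_i=z_i$ for $1\le i\le n$, and let $x_{n+1},\dots,x_{n+r}$ be integration variables. Let $\theta_{pq}=d\log(x_p-x_q)$ and $\theta_{0p}=\theta_{p0}=0$. These are forms in all the variables, including $z$. We omit the sign $\wedge$. For distinct $a,i,j\geq 1$ we have the Arnold relation
\begin{equation}\label{arnold}
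\theta_{ij}(\theta_{ai}-\theta_{aj})=\theta_{aj}\theta_{ai}.
\end{equation}
For $p,q\ne b$ put $\theta^b_{pq}=\theta_{pq}-\theta_{pb}-\theta_{qb}$. This is $\theta_{pq}$ written in the coordinate $1/(x-x_b)$, or $\theta_{pq}$ itself if $b=0$. Hence the forms $\theta^b_{pq}$ satisfy \eqref{arnold} for all indices different from $b$.

Suppose that each $a>n$ is given a \emph{base} $b(a)\in\{0,\dots,a-1\}$. For $p,q<a$ different from $b(a)$ put
\[
\chi_a^{pq}=\theta_{ap}^{b(a)}-\theta_{aq}^{b(a)}.
\]
For $p\neq q$ this is $d\log$ of a cross-ratio of $x_a,x_p,x_q,x_{b(a)}$. Let $B$ be the span of all products $\chi_{n+1}^{p_1q_1}\cdots\chi_{n+r}^{p_rq_r}$. Taking residues successively in $x_{n+r},\dots,x_{n+1}$ shows that $B$ is the tensor product over $a$ of the spans of the $\chi_a^{pq}$, and that restriction to a fixed $z$ is injective on $B$. In particular,
\begin{equation}\label{dimB}
\dim B=\prod_{k=1}^r(n+k-2).
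\end{equation}

\begin{defn}
Let $H$ be a vector space with operators $\Omega_{ij}$, $1\le i<j\le n$. A \emph{model} for $H$ consists of a number $r$, bases $b(a)$, a master function $\Phi=\prod_{1\le p<q\le n+r}(x_p-x_q)^{c_{pq}}$ with $c_{pq}\in\CC$, and an injective linear map $\omega:H\to B$, such that
\begin{equation}\label{model}
d\log\Phi\wedge\omega(\phi)=\sum_{1\le i<j\le n}\theta_{ij}\wedge\omega(\phi\Omega_{ij}),\qquad\phi\in H.
\end{equation}
\end{defn}

Constant factors in $\Phi$ will be ignored.

\section{KZ equations and Levi subalgebras}

Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be a reductive Lie algebra with a nondegenerate invariant form, graded by the eigenvalues of $\operatorname{ad}J$ for some $J\in\g_0$. Write $\Omega=\Omega^0+\Omega^++\Omega^-$, where $\Omega^0\in\g_0\otimes\g_0$ and $\Omega^\pm\in\g_{\pm1}\otimes\g_{\mp1}$. If $\Omega^+=\sum e_\alpha\otimes f_\alpha$, put $\varrho=\sum[e_\alpha,f_\alpha]$. This element is central in $\g_0$. The Casimir elements of $\g$ and $\g_0$ are related by
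\begin{equation}\label{cas}
C=C^0+\varrho+2\sum f_\alpha e_\alpha .
\end{equation}

\subsection{The weight function.}
Let $M_i$, $i\in I$, be $\g$-modules, and let $U_i\subset M_i$ be $\g_0$-submodules killed by $\g_1$. Let $a_1<\dots<a_m$ be further indices and put $U_{a}=\g_{-1}$ for each of them. For $y\in\g_{-1}$ put $\y_a(y)=\sum_{i\in I}\theta_{ai}\,y^{(i)}$. These operator-valued forms anticommute, because $\g_{-1}$ is abelian. For $\xi=u\otimes y_{a_1}\otimes\dots\otimes y_{a_m}$ with $u\in\bigotimes_{i\in I}U_i$, define
\[
W(\xi)=\y_{a_1}(y_{a_1})\cdots\y_{a_m}(y_{a_m})\,u .
\]
The next lemma is a version of the basic identity of \cite{SV} with operator-valued exponents.

\begin{lem}\label{identity}
With $p,q$ running over $I\cup\{a_1,\dots,a_m\}$, we have
\begin{equation}\label{Wid}
\sum_{i<j\in I}\theta_{ij}\,\Omega_{ij}W(\xi)=\sum_{p<q}\theta_{pq}\,W(\Omega^0_{pq}\xi).
\end{equation}
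\end{lem}

\begin{proof}
Write $\Omega^0=h\otimes h'$, with summation understood. For $y\in\g_{-1}$, invariance of $\Omega$ gives
\[
[\Omega^+,y\otimes1]=-[\Omega^0,1\otimes y],\qquad[\Omega^0,y\otimes1]=-[\Omega^-,1\otimes y].
\]
The first relation implies $[\Omega,y\otimes1]=[h,y]\otimes h'-h'\otimes[h,y]$. By the second, the tensor
\[
Q(y,y')=[h,y]\otimes[h',y']=-[[\Omega^-,1\otimes y],1\otimes y']
\]
is symmetric in $y,y'$. The flip takes $Q(y,y')$ to $Q(y',y)$, so $Q(y,y')$ is a symmetric tensor.

Let $\Theta=\sum_{i<j}\theta_{ij}\Omega_{ij}$. By \eqref{arnold},
\[
\Theta\,\y_a(y)+\y_a(y)\,\Theta=\sum_{i<j}\theta_{ij}(\theta_{ai}-\theta_{aj})[\Omega_{ij},y^{(i)}]
=\sum_j\theta_{aj}\,\y_a([h,y])\,h'^{(j)}.
\]
Use this to move $\Theta$ to the right in $\Theta W(\xi)$, and then move each $h'^{(j)}$ to the right. Bringing the extra one-form $\theta_{ij}$ or $\theta_{aj}$ back to the front cancels the signs. Three kinds of terms appear.

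When $\Theta$ reaches $u$, each $\Omega_{ij}$ acts as $\Omega^0_{ij}$. This gives the terms on the right of \eqref{Wid} with both indices in $I$. When $h'^{(j)}$ reaches $u$, we get the term with indices $j,a$.

The remaining terms come from commuting $h'^{(j)}$ with $\y_c(y_c)$ for $c>a$. Put $Q^{(ij)}=[h,y_a]^{(i)}[h',y_c]^{(j)}$. The difference between these terms and the term with indices $a,c$ on the right of \eqref{Wid} is, up to sign, the product of the other factors with
\[
\sum_{i,j}(\theta_{aj}-\theta_{ac})\theta_{ai}\theta_{cj}\,Q^{(ij)}=\sum_{i,j}\theta_{ac}\theta_{aj}\theta_{ai}\,Q^{(ij)}.
\]
Here we used \eqref{arnold} again. The last sum vanishes since $Q^{(ij)}=Q^{(ji)}$.
\end{proof}

\subsection{Reduction at an arbitrary point.}\label{secred}
Now let the points be indexed by $K=\{0,\dots,l\}$, and fix $b\in K$. For each $p\in K$ let $M_p$ be a $\g$-module generated by a $\g_0$-submodule $U_p$. The modules may be infinite dimensional. Assume that:
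\begin{itemize}
\item $\g_1U_p=0$ for $p\ne b$, and $\g_{-1}U_b=0$;
\item $J$ and $\varrho$ act on $U_p$ by scalars $w_p$ and $\kappa_p$;
\item $\varrho$ acts on $\g_{-1}$ by a scalar.
\end{itemize}
Let $H$ be the space of $\g$-invariant functionals on $\bigotimes_{p\in K}M_p$, and put $m=\sum_{p\in K}w_p$.

If $m\in\ZZ_{\ge0}$, add $m$ new points $a$ with base $b$ and $U_a=\g_{-1}$. Thus $w_a=-1$, and $\kappa_a$ is the scalar by which $\varrho$ acts on $\g_{-1}$. Let $K'$ be the enlarged index set and $H'$ the space of $\g_0$-invariant functionals on $\bigotimes_{p\in K'}U_p$. Let $W^b$ be the weight function for $I=K\setminus\{b\}$, with $\theta$ replaced by $\theta^b$. Define
\begin{equation}\label{step}
\omega(\phi)(\xi\otimes u_b)=\phi\big(W^b(\xi)\otimes u_b\big),\qquad\phi\in H,\ u_b\in U_b .
\end{equation}

\begin{prop}\label{reduction}
If $m\notin\ZZ_{\ge0}$, then $H=0$. Otherwise \eqref{step} is an injective map $H\to B\otimes H'$, where $B$ is formed with the $m$ new variables, and
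\begin{equation}\label{stepid}
\sum_{p<q\in K}\theta_{pq}\,\omega(\phi\Omega_{pq})=\sum_{p<q\in K'}\theta_{pq}\,\omega(\phi)\Omega^0_{pq}-\sum_{p\in K'\setminus\{b\}}\kappa_p\,\theta_{pb}\,\omega(\phi).
\end{equation}
\end{prop}

\begin{proof}
Since $U_b$ generates $M_b$, an invariant $\phi$ is determined by its restriction to $\bigotimes_{p\ne b}M_p\otimes U_b$. For $p\ne b$ we have $M_p=U(\g_{-1})U_p$. So this space is spanned by vectors obtained from $\bigotimes_{p\in K} U_p$ by applying operators $y^{(p)}$ with $y\in\g_{-1}$, $p\ne b$. By $J$-invariance, $\phi$ kills such a vector unless exactly $m$ operators are applied. This proves the first claim. The remaining values of $\phi$ are the coefficients in \eqref{step} of the linearly independent forms $\prod_a\theta^b_{a,p_a}$. Hence $\omega$ is injective.

The map $W^b$ commutes with $\g_0$, so $\omega(\phi)$ takes values in $H'$. Fix $q\in K\setminus\{b\}$ and write
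\[
\y_a(y)=\sum_{p\ne b}\chi_a^{pq}\,y^{(p)}+\theta^b_{aq}\sum_{p\ne b}y^{(p)}.
\]
The last operator can be moved to the left of all the others. There it is killed by $\phi(\,\cdot\otimes u_b)$, because $\phi$ is invariant and $yu_b=0$. Thus $\omega(\phi)\in B\otimes H'$.

Invariance gives $\phi\sum_{q\ne p}\Omega_{pq}=-\phi C^{(p)}$, and therefore
\[
\phi\sum_{p<q,\ p,q\ne b}\theta^b_{pq}\Omega_{pq}=\phi\Big(\sum_{p<q}\theta_{pq}\Omega_{pq}+\sum_{p\ne b}\theta_{pb}C^{(p)}\Big).
\]
The same holds on $H'$ with $\Omega^0$ and $C^0$. Lemma \ref{identity} remains valid for $\theta^b$, and we rewrite both of its sides by these formulas. It remains to compare the Casimir terms.

For $p\in K\setminus\{b\}$, the operator $C^{(p)}$ commutes with the $\y_a$ and acts on $U_p$ as $C^0+\kappa_p$, by \eqref{cas}. On $U_a=\g_{-1}$ we have $C^0=-\kappa_a$. Indeed, $C$ acts by zero on the module induced from the trivial $(\g_0\oplus\g_1)$-module, and the subspace $\g_{-1}\cdot1$ of this module is killed by $\g_1$; now apply \eqref{cas}. These two facts give \eqref{stepid}.
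\end{proof}

\begin{cor}\label{compose}
Suppose that $\g_0=\CC J\oplus\g'$ is an orthogonal sum and $(J,J)=1$. Equip $H'$ with the operators $\Omega_{pq}$ of $\g'$, and put
\begin{equation}\label{Phistep}
\Phi_{\rm step}=\prod_{0<p<q\in K'}(x_p-x_q)^{w_pw_q}\prod_{p\in K'\setminus\{0,b\}}(x_p-x_b)^{-\kappa_p},
\end{equation}
omitting the second product if $b=0$. If $(\Phi',\omega')$ is a model for $H'$, then $(\Phi_{\rm step}\Phi',\,\omega'\circ\omega)$ is a model for $H$. The same holds with $\Phi_{\rm step}=1$ if $b=0$ and $\g'=\g_0$.
\end{cor}

Here, if $\omega(\phi)=\sum\omega_\alpha\otimes\phi_\alpha$, then $\omega'\circ\omega$ sends $\phi$ to $\sum\omega_\alpha\wedge\omega'(\phi_\alpha)$.

\begin{proof}
We have $\Omega^0=J\otimes J+\Omega_{\g'}$ in the first case and $\Omega^0=\Omega_{\g'}$ in the second. Apply $\omega'$ to \eqref{stepid} and use \eqref{model} for $H'$. The composite is injective because the space $B$ of all the variables is the tensor product of the two smaller ones.
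\end{proof}

\section{Solutions to the KZ equations}

In this section $(\Phi,\omega)$ is any model for a space $H$, and $\hbar$ is any complex number.

\subsection{Integration cycles.}
Fix $z\in\Conf_n$. Let $U$ be the space of the variables $x_{n+1},\dots,x_{n+r}$, distinct from each other and from the $z_i$. Compactify it by the fiber $\overline U$ over $z$ of the forgetful map $\overline M_{0,n+r+1}\to\overline M_{0,n+1}$ of moduli spaces of stable curves \cite{Kn}. The boundary $D$ has normal crossings. Its components $D_S$, on which the points of $S$ collide, are indexed by the sets
\[
S\subset\{0,\dots,n+r\},\qquad|S|\ge2,\qquad|S\cap\{0,\dots,n\}|\le1.
\]
The pairs $(\overline U,D)$ form a smooth family over $\Conf_n$. If $0\notin S$, the order $\ord_S\Phi$ of $\Phi$ along $D_S$ is the sum of the $c_{pq}$ over pairs in $S$. If $0\in S$, it is minus the sum over pairs meeting $S$.

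Let $p<q$ be the two smallest elements of $S$. Put $\delta_S=1$ if $p=b(q)$, and $\delta_S=0$ otherwise. Define
\[
Z=\sum_S\delta_SD_S,\qquad e_S=\delta_S+\hbar\ord_S\Phi .
\]
Let $D_+$ be the union of the $D_S$ with $\operatorname{Re}e_S>0$, and $D_-$ the union of the others. Let $\mathcal L$ be the local system on $U$ spanned by the branches of $\Phi^\hbar$. Our space of cycles is
\begin{equation}
\mathcal H_z=H_r(\overline U\setminus D_-,\,D_+\setminus D_-;\,\mathcal L).
\end{equation}
Precisely, we take compact twisted chains in the real oriented blow-up of $\overline U\setminus D_-$ along $D_+$, with boundary over $D_+$. We choose representatives that are products in collars of the boundary faces. The spaces $\mathcal H_z$ form a local system $\mathcal H$ on $\Conf_n$.

\begin{lem}\label{vanish}
The forms in $B$ are sections of $\Omega^r(\log D)(-Z)$, on the total space of the family as well as on each fiber. On a fiber,
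\[
H^q\big(\overline U,\Omega^p(\log D)(-Z)\big)=\begin{cases}B,&(p,q)=(r,0),\\0,&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Write $\chi_a^{pq}=d\log u$, where $u$ is the cross-ratio that equals $1$ when $x_a=x_{b(a)}$. Then $u=1$ on every $D_S$ with $S\cap\{0,\dots,a\}=\{b(a),a\}$. Since $d\log u=\frac{u-1}{u}\,d\log(u-1)$, the form $\chi_a^{pq}$ vanishes along these divisors as a section of $\Omega^1(\log D)$. As $a$ varies, these divisors run once through the components of $Z$. This proves the first claim.

For the second we use induction on $r$, the case $r=0$ being trivial. Forgetting the last variable gives a family of stable rational curves $\pi:\overline U\to\overline U'$ with sections $\sigma_0,\dots,\sigma_{n+r-1}$. Put $\Sigma=\sum\sigma_p$ and $b=b(n+r)$. We have $\pi^*D'_S=D_S+D_{S\cup\{n+r\}}$ and $\sigma_p=D_{\{p,n+r\}}$, so $Z=\pi^*Z'+\sigma_b$. With $\omega_\pi$ the relative dualizing sheaf, there is an exact sequence
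\[
0\to\pi^*\Omega^p(\log D')\to\Omega^p(\log D)\to\pi^*\Omega^{p-1}(\log D')\otimes\omega_\pi(\Sigma)\to0 .
\]
The fibers have genus zero, so $R\pi_*\mathcal O(-\sigma_b)=0$. By the residue sequence, $R\pi_*\omega_\pi(\Sigma-\sigma_b)$ is the kernel of the summation map $\mathcal O^{n+r-1}\to\mathcal O$, placed in degree $0$. Twisting the sequence by $-Z$ and using the projection formula, we get
\[
R\pi_*\,\Omega^p(\log D)(-Z)\cong\big(\Omega^{p-1}(\log D')(-Z')\big)^{\oplus(n+r-2)} .
\]
By induction only the group with $(p,q)=(r,0)$ is nonzero, and its dimension is \eqref{dimB}. It contains $B$, so it equals $B$.
\end{proof}

\begin{lem}\label{perfect}
For $\Gamma\in\mathcal H_z$ and $\alpha\in B$ the integral $\int_\Gamma\Phi^\hbar\alpha$ converges absolutely. This pairing is perfect, and the relative homology in degrees other than $r$ vanishes.
\end{lem}

\begin{proof}
Consider the complex $\mathcal K=\Omega^\bullet(\log D)(-Z)$ with differential $\nabla=d+\hbar\,d\log\Phi$. By Lemma \ref{vanish}, its hypercohomology is $B$, placed in degree $r$, whatever the exponents are.

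The residue along $D_S$ of the connection $\nabla$ on $\mathcal O(-Z)$ is $e_S$. We have $e_S\notin\ZZ_{\le0}$ along $D_+$ and $e_S\notin\ZZ_{>0}$ along $D_-$. Under these conditions
\[
\mathcal K\simeq Rk_*\,j_!\mathcal L^\vee,\qquad U\xrightarrow{\ j\ }\overline U\setminus D_-\xrightarrow{\ k\ }\overline U .
\]
This is a local statement; see \cite[Proposition 4.2]{L} and \cite[\S2]{BBM}, which extend \cite[II.3.13]{D1}. In one variable it says that $s\partial_s+e$ is invertible on germs at $0$ if $e\notin\ZZ_{\le0}$, and computes the cohomology of the punctured disc if $e\notin\ZZ_{>0}$. Hence $B$ is dual to $\mathcal H_z$, and the other homology groups vanish.

It remains to see that this duality is given by integration. On $\overline U\setminus D_-$, the Dolbeault complex $\mathcal A$ of $\mathcal K$ is a fine resolution of $j_!\mathcal L^\vee$. So is its subcomplex of forms vanishing near $D_+$. Thus $\alpha=\alpha_0+\nabla\eta$, where $\alpha_0$ vanishes near $D_+$ and $\eta$ is a section of $\mathcal A$. The duality pairing is $\int_\Gamma\Phi^\hbar\alpha_0$.

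Let $\rho_S$ be the radial coordinates transverse to the components of $D_+$. Any section of $\Phi^\hbar\mathcal A$ is $\prod\rho_S^{e_S}$ times a form with bounded coefficients in the $d\rho_S/\rho_S$ and the differentials of the other polar coordinates. As $\operatorname{Re}e_S>0$, the integrals converge absolutely and the boundary terms in Stokes' formula vanish. Hence $\int_\Gamma\Phi^\hbar\nabla\eta=0$.
\end{proof}

\subsection{Integral formulas.}

\begin{thm}\label{complete}
Let $(\Phi,\omega)$ be a model for $H$ and let $\hbar\in\CC$. For a locally constant section $\Gamma(z)$ of $\mathcal H$, the function
\begin{equation}\label{FG}
F_\Gamma(z)(\phi)=\int_{\Gamma(z)}\Phi^\hbar\,\omega(\phi),\qquad\phi\in H,
\end{equation}
solves \eqref{KZH}. Every local solution of \eqref{KZH} has this form.
\end{thm}

\begin{proof}
Lift a vector field on $\Conf_n$ to a smooth vector field $v$ on the total space, tangent to the boundary divisors. The derivative of \eqref{FG} is
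\[
\int_\Gamma\iota_v\,d\big(\Phi^\hbar\omega(\phi)\big)+\int_\Gamma d\,\iota_v\big(\Phi^\hbar\omega(\phi)\big).
\]
By Lemma \ref{vanish}, $\omega(\phi)$ vanishes along $Z$ on the total space. So the integrands decay along $D_+$ as in the previous proof, and the second integral is zero. Since $\omega(\phi)$ is closed, \eqref{model} shows that the first integral equals $\hbar\sum_{i<j}\theta_{ij}(v)F_\Gamma(\phi\Omega_{ij})$. This is \eqref{KZH}.

For fixed $z$, the map $\Gamma\mapsto F_\Gamma(z)$ is the isomorphism $\mathcal H_z\cong B^*$ followed by the transpose of the injection $\omega$. It is therefore onto $H^*$, so every initial value occurs.
\end{proof}

\section{The orthogonal and general linear cases}

We first work with $V=\CC^N$, $N\gg0$, and apply Proposition \ref{reduction} to the modules $M_p=V_{[\nu^p]}$. For a partition $\lambda$, let $\bar\lambda$ be $\lambda$ without its first row.

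\subsection{The orthogonal step.}
Write $V=\CC e_+\oplus V'\oplus\CC e_-$, with $e_\pm$ isotropic, orthogonal to $V'$, and $(e_+,e_-)=1$. Let $Je_\pm=\pm e_\pm$ and $JV'=0$. Then $\g'=\mathfrak{so}(V')$ and $\varrho=(N-2)J$. Moreover $\g_{-1}\cong V'$, where $y\in V'$ acts by
\begin{equation}\label{yact}
e_+\mapsto y,\qquad v\mapsto-(y,v)e_-\quad(v\in V'),\qquad e_-\mapsto0 .
\end{equation}
Take for $U_p$ the top eigenspace of $J$ if $p\ne b$, and the bottom one if $p=b$. Then $U_p\cong V'_{[\bar\lambda^p]}$ and
\begin{equation}\label{dataO}
w_p=\lambda_1^p\ \ (p\in K\setminus\{b\}),\qquad w_b=-\lambda^b_1,\qquad\kappa_p=(N-2)w_p\ \ (p\in K').
\end{equation}
So the step deletes the first row of every label and adds $m=\sum_{p\in K} w_p$ points, each labeled by one box.

\subsection{The general linear step.}
Write $V=\CC e\oplus V'$ and let $J$ be the projection onto $\CC e$. Then $\g'=\mathfrak{gl}(V')$ and $\varrho=NJ-\mathrm{Id}$. An element $y\in V'\cong\g_{-1}$ acts by $e\mapsto y$ on $V$ and by $\zeta\mapsto-\zeta(y)e^*$ on $V'^*$. Choose the $U_p$ as before. Their labels are $(\bar\lambda^p,\mu^p)$ for $p\ne b$ and $(\lambda^b,\bar\mu^b)$ for $p=b$, and the new points carry $V'$. For $p\in K\setminus\{b\}$ and new points $a$,
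\begin{equation}\label{dataGL}
w_p=\lambda_1^p,\qquad w_b=-\mu_1^b,\qquad\kappa_p=Nw_p-|\lambda^p|+|\mu^p|,\qquad\kappa_a=-N .
\end{equation}
There is also a mirror step, with the roles of $V$ and $V^*$ exchanged.

\subsection{Complex rank.}
In both cases a step lowers the total number of boxes in the labels by $2|w_b|$. As long as some label is nonempty we can choose a step with $w_b\ne0$. If $H(\vec\nu)\neq0$, we thus reach empty labels after a number of steps independent of $N$. Fix such a sequence of steps. Let $\omega$ be the composite of the maps \eqref{step}. Let $\Phi$ be the product of the factors \eqref{Phistep}, where in the $j$-th step $N$ is replaced by $t-2(j-1)$ for $G=O$ and by $t-(j-1)$ for $G=GL$. By \eqref{dataO} and \eqref{dataGL},
\[
\Phi=\Phi_0\Phi_1^{\,t},
\]
where $\Phi_0$ and $\Phi_1$ are products of integer powers of differences $x_p-x_q$.

\begin{thm}\label{main}
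Let $G=GL$ or $O$, and let $\vec\nu$ be any labels with $H(\vec\nu)\ne0$. The map $\omega:H(\vec\nu)\to B$ does not depend on $N$. For all $t,\hbar\in\CC$, the absolutely convergent integrals
\[
F_\Gamma(z)(\phi)=\int_{\Gamma(z)}(\Phi_0\Phi_1^{\,t})^\hbar\,\omega(\phi),\qquad\Gamma\in\mathcal H,
\]
are exactly the solutions of \eqref{KZH} with values in $H(\vec\nu)^*$. In particular, for $t\notin\ZZ$ or $t$ a large integer, and for every $\hbar$, they give all flat sections of $\nabla_{KZ}$ on $\Hom(Y,X_1\otimes\dots\otimes X_n)$.
\end{thm}

\begin{proof}
When all labels are empty, $H=\CC$ has the model $r=0$, $\Phi=1$. So Corollary \ref{compose} shows that $(\Phi,\omega)$ is a model for $H(\vec\nu)$ when $t=N\gg0$.

Consider one step. The identification of a $\g'$-module with $U_p$ consists in tensoring with copies of $e_\pm$ (or $e$, $e^*$) and applying a fixed linear combination of permutations. The action of $\g_{-1}$ involves contractions but no coevaluation. Hence no loop is formed when a matching $\phi$ is evaluated in \eqref{step}. The result is a combination of matchings of the factors $V'$, $V'^*$ whose coefficients do not involve $N$. It follows that $\omega$ is one injective linear map $H(\vec\nu)\to B$, the same for all large $N$.

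Both sides of \eqref{model} are now polynomials in $t$ of degree at most $1$, and they agree for all large integers. So $(\Phi,\omega)$ is a model for every $t\in\CC$. Apply Theorem \ref{complete} and \eqref{Hdual}.
\end{proof}

For $t\notin\ZZ$, arbitrary objects are direct sums of simple ones, so the theorem covers them too. Below, $\ell(\lambda)$ is the length of $\lambda$ and $\mathsf n(\lambda)=\sum_i(i-1)\lambda_i$.

\begin{ex}\label{exO}
Consider $\Hom_{\Rep(O_t)}(V_{[\lambda]},V^{\otimes n})$ with $n=|\lambda|+2k$, and put $\ell=\ell(\lambda)$. Say that the $z_i$ have level $0$ and that the points added in step $j$ have level $j$. Take $b=0$ in the first $\ell$ steps. Level $j\le\ell$ then has $n-\lambda_1-\dots-\lambda_j$ points. For $\ell\le j<\ell+k$, mark one point of level $j$ and use it as the next base. Level $\ell+i$ has $2k-2i$ points, so
\[
r=\mathsf n(\lambda)+2k\ell+k(k-1).
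\]
Let $\epsilon_1,\epsilon_2,\dots$ be orthonormal and $\epsilon_0=0$. Then $\Phi=\prod_{p<q}(x_p-x_q)^{(\Lambda_p,\Lambda_q)}$, where for a point $p$ of level $j$
\[
\Lambda_p=\begin{cases}\epsilon_{j+1}-\epsilon_j,&p\text{ unmarked},\\-(t-2j-1)\epsilon_{j+1}-\epsilon_j,&p\text{ marked}.\end{cases}
\]
Suppose that all nonempty labels are single boxes, that there are $2k$ of them, and that $b$ is one of these points. By \eqref{yact}, the map \eqref{step} sends a matching $\phi$ to
\begin{equation}\label{wick}
(-1)^{k-1}\sum_\tau\Big(\prod_a\chi_a^{\tau(a)}\Big)\otimes\phi_\tau .
\end{equation}
Here $\tau$ runs over the two-to-one maps from the $2k-2$ new points onto the pairs of $\phi$ not containing $b$, each pair being ordered arbitrarily. The pairs of the matching $\phi_\tau$ are the fibers of $\tau$.
\end{ex}

\begin{ex}
Consider $\Hom_{\Rep(GL_t)}(V_{[\lambda,\mu]},V^{*\otimes n_1}\otimes V^{\otimes n_2})$ with $n_1=|\mu|+k$ and $n_2=|\lambda|+k$. Make $\ell(\lambda)$ steps and $\ell(\mu)$ mirror steps with $b=0$. Then make $k$ steps based at points carrying the dual of the vector representation. This gives
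\[
r=\mathsf n(\lambda)+\mathsf n(\mu)+k\big(\ell(\lambda)+\ell(\mu)\big)+\tbinom k2 .
\]
The integrals of \cite[\S4.1]{EMVZ} have dimension $\binom{n_1}2+\binom{n_2}2+k-\mathsf n(\lambda^\top)-\mathsf n(\mu^\top)$. Since $\mathsf n(\lambda)+\mathsf n(\lambda^\top)\le\binom{|\lambda|}2$, this is at least $r+\binom{k+1}2$. We do not claim that our $r$ is minimal.
\end{ex}

\subsection{Integer rank and geometric origin.}
For integer $t$ the category is not semisimple, and logarithms really occur. For instance, in $\Rep(O_0)$ the operator $\Omega_{12}$ on $\Hom(V^{\otimes2},V^{\otimes2})$ has a nontrivial Jordan block. So some flat sections involve $\log(z_1-z_2)$, whereas for $n=2$ each integral \eqref{FG} is a multiple of a power of $z_1-z_2$.

\begin{thm}\label{integer}
Let $t_0\in\ZZ$ and $\hbar\in\CC$, and let $Y,X_1,\dots,X_n$ be any objects of $\Rep(G_{t_0})$. Every flat section of $\nabla_{KZ}$ on $\Hom(Y,X_1\otimes\dots\otimes X_n)$ is a finite sum
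\[
\operatorname*{Res}_{t=t_0}\ \sum_\alpha R_\alpha(t)F_\alpha(t,z)\,dt .
\]
Here the $F_\alpha$ are integrals as in Theorem \ref{main}, over cycles depending holomorphically on $t$, and the $R_\alpha(t)$ are meromorphic linear maps independent of $z$. Its coordinates are thus finite linear combinations of absolutely convergent integrals of the forms $(\Phi_0\Phi_1^{\,t_0})^\hbar(\log\Phi_1)^l\,\omega(\phi)$, $l\ge0$.
\end{thm}

\begin{proof}
The operators $\Omega_{ij}$ are natural in the objects. So we may assume that all objects are tensor products of copies of $V$ and $V^*$. The fiber is then a fixed space $\mathcal E$ of matchings, on which the $\Omega_{ij}$ depend polynomially on $t$. Decomposing the objects over $\CC(t)$ gives an isomorphism
\begin{equation}\label{Rt}
R(t):\bigoplus_\beta H(\vec\nu_\beta)^*\longrightarrow\mathcal E,
\end{equation}
which is rational in $t$ and commutes with the $\Omega_{ij}$.

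For each $\beta$, keep the divisors $D_\pm$ determined at $t=t_0$. For $t$ near $t_0$ we still have $\operatorname{Re}e_S>0$ along $D_+$, so the integrals still converge and solve \eqref{KZH}. Compute the relative homology by a finite cell complex, whose differentials are holomorphic in $t$. At $t_0$ this complex is exact in degree $r-1$ by Lemma \ref{perfect}. Hence the differential on $r$-chains has constant rank near $t_0$, and every cycle extends holomorphically in $t$. We obtain a fundamental matrix $I(t,z)$ for the left side of \eqref{Rt}, made of such integrals and invertible for $t$ near $t_0$.

Extend a given flat section at $t_0$ to a holomorphic family $F(t,z)$ by keeping its initial value. Then $F(t,z)=R(t)I(t,z)c(t)$ with $c(t)$ meromorphic. Take the residue of $F(t,z)\,dt/(t-t_0)$. Differentiating the integrands in $t$ produces the powers of $\log\Phi_1$, which do not affect convergence.
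\end{proof}

As in \cite{EV}, call a local system \emph{geometric} if, over a dense open set, it is a direct summand of the cohomology of a smooth proper family.

\begin{cor}\label{geom}
For $t,\hbar\in\mathbb Q$ and any objects of $\Rep(GL_t)$ or $\Rep(O_t)$, the semisimplification of the KZ local system is geometric.
\end{cor}

\begin{proof}
By Theorem \ref{main}, the local system of solutions in $H(\vec\nu)^*$ is a quotient of $\mathcal H$. The function $\Phi^\hbar$ is algebraic, so $\mathcal H$ is a summand of the relative homology of a family of pairs, obtained by passing to a cyclic cover. Resolve singularities and shrink the base. The weight spectral sequence then shows that each irreducible constituent of $\mathcal H$ occurs in the cohomology of a smooth proper family. It is a summand there by Deligne's semisimplicity theorem \cite{D3}.

For general objects use \eqref{Rt}. The monodromy representations on its two sides have the same character for generic $t$, hence for all $t$ by continuity. So they have the same irreducible constituents.
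\end{proof}

\begin{rem}
If the first step of Example \ref{exO} has base $0$, the construction is symmetric in $z_1,\dots,z_n$. Combine this with the Drinfeld--Kohno theorem \cite[Theorem 6.2]{EMVZ}. For multiplicatively independent parameters, every irreducible representation of the Birman--Murakami--Wenzl algebra becomes a quotient of the twisted homology $\mathcal H_z$ of a configuration space. This bears on Bigelow's question \cite[Question 5]{Bi} about a homological definition of these representations. Our description of the kernel uses the forms $\omega$ and is not purely topological.
\end{rem}

\section{The dual connection}

Choose root vectors of $\mathfrak{so}_{2n}$ with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$. Up to a rescaling of $\hbar$, the connection of \cite[Theorem 5.1]{EMVZ} is
\begin{equation}\label{dualconn}
d+\hbar\sum_{i<j}\theta_{ij}K_{ij},\qquad K_{ij}=e_{\epsilon_j-\epsilon_i}e_{\epsilon_i-\epsilon_j}+e_{-\epsilon_i-\epsilon_j}e_{\epsilon_i+\epsilon_j}.
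\end{equation}
Let $L(\gamma)$ be the irreducible module with arbitrary highest weight $\gamma\in\CC^n$, and let $\beta$ be one of its weights. Write
\[
\gamma-\beta=\sum_{j=1}^nm_j\alpha_j,\qquad\alpha_j=\epsilon_j-\epsilon_{j+1}\ \ (j<n),\qquad\alpha_n=2\epsilon_n .
\]
The $\alpha_j$ are the simple roots of type $C_n$, and $m_j\in\ZZ_{\ge0}$. Introduce $m_j$ variables $x_p$ of color $c(p)=j$, in the order $j=n,\dots,1$. The base is $0$ for color $n$, and $j+1$ for color $j<n$. With $p,q$ running over these variables, put
\begin{equation}\label{Psi}
\Psi=\prod_{p<q}(x_p-x_q)^{(\alpha_{c(p)},\alpha_{c(q)})}\prod_{c(p)=n}(x_p-z_n)^{2\beta_n+2}\prod_{j<n}\prod_{c(p)=j}\frac{(x_p-z_j)^{\beta_j+n-j+1}}{(x_p-z_{j+1})^{\beta_{j+1}+n-j-1}} .
\end{equation}

\subsection{$(\mathfrak{sp}_{2n},\mathfrak{so}_{2n})$ duality.}
Let $V=E\oplus E^*$ be symplectic, where $E$ has basis $e_1,\dots,e_n$. Let $u_{li}$, $l=\pm1,\dots,\pm n$, be the coordinates of $(u_1,\dots,u_n)\in V^n$, with $l>0$ corresponding to $E$. Consider the operators $A_{ij}=\sum_lu_{li}\partial_{lj}$ and
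\[
Q_{ij}=\sum_{l>0}(u_{li}u_{-l,j}-u_{-l,i}u_{lj}),\qquad Q^*_{ij}=\sum_{l>0}(\partial_{li}\partial_{-l,j}-\partial_{-l,i}\partial_{lj}).
\]
They commute with $\mathfrak{sp}(V)$ and define an action of $\mathfrak{so}_{2n}$ \cite{H}. The $i$-th Cartan generator acts as $-A_{ii}-n$, the vector $e_{\epsilon_i-\epsilon_j}$ as $-A_{ji}$, and for $i<j$ the vectors $e_{\epsilon_i+\epsilon_j}$ and $e_{-\epsilon_i-\epsilon_j}$ as $Q_{ij}^*$ and $-Q_{ij}$. The Casimir operator of $\mathfrak{sp}(V)$ in the arguments $i<j$ is
\begin{equation}\label{OK}
\Omega_{ij}=A_{ij}A_{ji}-A_{ii}-Q_{ij}Q_{ij}^*=K_{ij}-A_{ii}.
\end{equation}
Indeed, both sides are combinations of the operators $u_{li}u_{mj}\partial_{l'i}\partial_{m'j}$, and they agree on functions bilinear in $u_i,u_j$.

Put $\lambda_i=-\gamma_i-n$, $\lambda_0=0$ and $k_i=-\beta_i-n$. Near the point $(e_1,\dots,e_n)$ define
\[
f_\gamma=\prod_{j=1}^n\Big(\det(u_{li})_{j\le l,i\le n}\Big)^{\lambda_j-\lambda_{j-1}} .
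\]
This germ has degree $\lambda_i$ in $u_i$ and is killed by $Q^*_{ij}$ and $A_{ji}$ for $i<j$. So it generates an $\mathfrak{so}_{2n}$-module $\widetilde L$ of highest weight $\gamma$, which has $L(\gamma)$ as a quotient.

\begin{lem}\label{dualmodel}
The space $\widetilde L[\beta]$, with the operators $K_{ij}$, has a model with master function $\Psi$.
\end{lem}

\begin{proof}
Let $\mathfrak b\subset\g=\mathfrak{sp}(V)$ be spanned by the matrix units $E_{ij}\in\mathfrak{gl}(E)$, $i\le j$, and by $S^2E^*\subset\Hom(E,E^*)$. Let $M_0$ be induced from the character $-\lambda$ of $\mathfrak b$. Let $M_i$ be induced from the stabilizer of the line $\CC e_i$, acting by $k_i$ times its character on that line. Denote the generators by $v_0,\dots,v_n$.

A germ $\phi\in\widetilde L[\beta]$ has degree $k_i$ in $u_i$. So it defines a functional on $M_1\otimes\dots\otimes M_n$, obtained by differentiating $\phi(g_1e_1,\dots,g_ne_n)$ at $g_i=1$. This functional determines $\phi$, as $Sp(V)$ is transitive on $V\setminus\{0\}$. The germ $f_\gamma$, and hence $\phi$, is $\mathfrak b$-semi-invariant of weight $\lambda$. By Frobenius reciprocity, $\widetilde L[\beta]$ embeds in the space of invariant functionals on $M_0\otimes\dots\otimes M_n$, compatibly with the $\Omega_{ij}$.

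We now apply Corollary \ref{compose} $n+1$ times. Each time, $U_p$ is the $\g_0$-module generated by $v_p$. First take $b=0$, $\g_0=\mathfrak{gl}(E)$ and $\g_{-1}=S^2E^*$. This adds $\frac12\sum(k_i-\lambda_i)=m_n$ points of color $n$, with $\Phi_{\rm step}=1$. For these points we take $v_p=(e_n^*)^2$.

Next, for $j=n,\dots,1$, take $\g=\mathfrak{gl}_j$, $b=j$ and $J=-E_{jj}$. Then $\g'=\mathfrak{gl}_{j-1}$, $\varrho=\mathrm{Id}+jJ$, and $\g_1$ is spanned by the $E_{ij}$ with $i<j$. The new points get color $j-1$ and, if $j>1$, the vector $v_p=e_{j-1}^*$. Put $s_n=2$ and $s_j=1$ for $j<n$. The hypotheses of Section \ref{secred} hold, with the following data; all other points carry trivial modules.
\[
\begin{array}{c|ccccc}
&\infty&z_i\ (i<j)&z_j&\text{color }j&\text{color }j-1\\\hline
w&\lambda_j&0&-k_j&s_j&-1\\
\kappa&&k_i&&s_j(j-1)&-j
\end{array}
\]
The omitted values of $\kappa$ do not enter \eqref{Phistep}. The number of new points is $\lambda_j-k_j+s_jm_j=m_{j-1}$, where $m_0=0$. After the last step all modules are one dimensional.

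The product of the factors \eqref{Phistep} is $\Psi\prod_{i<j}(z_i-z_j)^{-k_i}$. By \eqref{OK}, $K_{ij}=\Omega_{ij}+k_i$ on $\widetilde L[\beta]$. So passing from $\Omega_{ij}$ to $K_{ij}$ removes the last product.
\end{proof}

\subsection{Integral formulas.}
Let $\omega$ be the map constructed in Lemma \ref{dualmodel}. Let $\langle\ ,\ \rangle$ be the pairing of $L(\gamma)$ with $\widetilde L$ given by the contravariant form.

\begin{thm}\label{dual}
For all $\gamma\in\CC^n$, all weights $\beta$ of $L(\gamma)$ and all $\hbar\in\CC$, every flat section $F$ of \eqref{dualconn} with values in $L(\gamma)[\beta]$ is given by
\[
\langle F(z),\phi\rangle=\int_{\Gamma(z)}\Psi^{-\hbar}\,\omega(\phi),\qquad\phi\in\widetilde L[\beta],
\]
for a cycle $\Gamma$ as in Section 4, with $\Psi^{-\hbar}$ in place of $\Phi^\hbar$. Conversely, $\Gamma$ defines a flat section if the right side vanishes on the kernel of $\widetilde L[\beta]\to L(\gamma)[\beta]$. This condition is empty when the Verma module of highest weight $\gamma$ is irreducible.
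\end{thm}

\begin{proof}
The contravariant form is nondegenerate on $L(\gamma)$, and the $K_{ij}$ are self-adjoint. So $F\mapsto\langle F,\cdot\,\rangle$ identifies the flat sections with those solutions of \eqref{KZH}, for the operators $K_{ij}$ and the parameter $-\hbar$, which vanish on the kernel. Apply Lemma \ref{dualmodel} and Theorem \ref{complete}.
\end{proof}

\begin{rem}
This solves \cite[Problem 5.6]{EMVZ} for the connection \eqref{dualconn}. That problem also mentions the boundary Casimir connection, which we do not treat. On the modules occurring in spin Howe duality it is a classical KZ connection \cite{BK}, to which \cite{SV} applies.
\end{rem}

\appendix
\section{Hypergeometric solutions in the smallest cases}

Write $z_{ij}=z_i-z_j$. For $\Hom_{\Rep(O_t)}(V,V^{\otimes3})$, Example \ref{exO} gives two integration variables $s_1,s_2$ and
\[
\Phi=z_{12}z_{13}z_{23}\,(s_1-s_2)^{4-t}\prod_{a=1}^2\prod_{i=1}^3(s_a-z_i)^{-1}.
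\]
Let $\{i,j,k\}=\{1,2,3\}$, and let $\phi_i$ be the matching with pairs $\{0,i\}$ and $\{j,k\}$. By \eqref{wick},
\[
F_\Gamma(\phi_i)=-z_{jk}^2\int_\Gamma\Phi^\hbar\,\frac{ds_1\wedge ds_2}{\prod_{a=1}^2(s_a-z_j)(s_a-z_k)} .
\]
These are Dotsenko--Fateev integrals. At $t=4$ the integrand factors, in accordance with $\mathfrak{so}_4\cong\mathfrak{sl}_2\oplus\mathfrak{sl}_2$.

For $\Hom_{\Rep(GL_t)}(\one,V^{*\otimes2}\otimes V^{\otimes2})$, take the bases $2$ and then $1$. There is one integration variable $s$, and
\[
\Phi=\frac{z_{34}}{z_{12}(z_{23}z_{24})^t}\cdot\frac{(s-z_1)^{1-t}(s-z_2)^{1+t}}{(s-z_3)(s-z_4)} .
\]
For $i=3,4$, let $\phi_i$ be the matching containing the pair $\{1,i\}$. Then
\[
F_\Gamma(\phi_i)=\int_\Gamma\Phi^\hbar\Big(\frac1{s-z_i}-\frac1{s-z_1}\Big)ds .
\]
This is Euler's integral for ${}_2F_1$. The general formula of \cite{EMVZ} gives a fourfold integral in this case.

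\begin{thebibliography}{EMVZ}

\bibitem[BF]{BF} H.~Babujian, R.~Flume, \emph{Off-shell Bethe ansatz equation for Gaudin magnets and solutions of Knizhnik--Zamolodchikov equations}, arXiv:hep-th/9310110.

\bibitem[BFK]{BFK} H.~Babujian, A.~Foerster, M.~Karowski, \emph{The nested off-shell Bethe ansatz and $O(N)$ matrix difference equations}, arXiv:1204.3479.

\bibitem[BBM]{BBM} P.~Belkale, P.~Brosnan, S.~Mukhopadhyay, \emph{Hyperplane arrangements and tensor product invariants}, arXiv:1611.01861.

\bibitem[Bi]{Bi} S.~Bigelow, \emph{Braid groups and Iwahori--Hecke algebras}, arXiv:math/0505064.

\bibitem[BK]{BK} E.~Bodish, A.~Kalmykov, \emph{Orthogonal Howe duality and dynamical (split) symmetric pairs}, arXiv:2405.08126.

\bibitem[BM]{BM} E.~Bodish, I.~Motorin, \emph{A Kohno--Drinfeld theorem for $\iota$quantum Weyl groups}, arXiv:2608.06473.

\bibitem[CW]{CW} J.~Comes, B.~Wilson, \emph{Deligne's category $\Rep(GL_\delta)$ and representations of general linear supergroups}, Represent. Theory 16 (2012), 568--609.

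\bibitem[D1]{D1} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[D2]{D2} P.~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007, 209--273.

\bibitem[D3]{D3} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[EMVZ]{EMVZ} P.~Etingof, I.~Motorin, A.~Varchenko, I.~Zhu, \emph{Knizhnik--Zamolodchikov equations in Deligne categories}, arXiv:2504.02266.

\bibitem[EV]{EV} P.~Etingof, A.~Varchenko, \emph{Periodic and quasi-motivic pencils of flat connections}, arXiv:2401.00636.

\bibitem[FMTV]{FMTV} G.~Felder, Y.~Markov, V.~Tarasov, A.~Varchenko, \emph{Differential equations compatible with KZ equations}, Math. Phys. Anal. Geom. 3 (2000), 139--177.

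\bibitem[H]{H} R.~Howe, \emph{Remarks on classical invariant theory}, Trans. Amer. Math. Soc. 313 (1989), 539--570.

\bibitem[Kn]{Kn} F.~Knudsen, \emph{The projectivity of the moduli space of stable curves II}, Math. Scand. 52 (1983), 161--199.

\bibitem[L]{L} E.~Looijenga, \emph{Arrangements, KZ systems and Lie algebra homology}, in: Singularity theory (Liverpool, 1996), London Math. Soc. Lecture Note Ser. 263, 1999, 109--130.

\bibitem[SV]{SV} V.~Schechtman, A.~Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. 106 (1991), 139--194.

\end{thebibliography}
\end{document}
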